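\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{facs}[theo]{Facts}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{term}{Terminology}
\newtheorem*{mres}{The main result}
\newtheorem*{earl}{Earlier work}
\newtheorem*{simp}{The simplification}
\newtheorem*{inpu}{The results quoted}
\newtheorem*{conv}{Conventions and Notation}
\theoremstyle{remark}
\newtheorem{ttt}[theo]{}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Hg}{\mathrm{Hodge}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Q}{\mathbb{Q}}
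\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Real and complex multiplication in families]{A short proof of the
Elsenhans--Jahnel criterion for real or complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$ surface, real multiplication, Kuga--Satake variety}
\subjclass[2020]{14J28 primary; 14F20, 14C30, 11G35 secondary}

\begin{document}

\begin{abstract}
A.-S.~Elsenhans and J.~Jahnel showed that a congruence for the point counts
in a family of $K3$ surfaces forces the generic fibre to have real or complex
multiplication, and that the endomorphism field of the generic fibre acts on
every complex fibre. We give a short proof of both statements. It uses neither
the Mumford--Tate conjecture nor the determination of the Hodge groups of $K3$
surfaces. These are replaced by two lemmas from linear algebra.
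\end{abstract}

\maketitle

\section{Introduction}

Whether a $K3$ surface has real or complex multiplication is a question about
its periods. It can hardly be decided by looking at the equations. In
favourable cases, however, the answer can be found by counting points over
finite fields.

To be precise, let $\mathfrak X$ be a projective $K3$ surface over $\C$. Then
$H:=H^2(\mathfrak X,\Q(1))$ is a Hodge structure of weight $0$ and dimension
$22$. Under the cup product, it splits as an orthogonal sum $H=P\oplus T$.
Here, $P$ is spanned by the divisor classes and, by the Lefschetz theorem, is
the space of all Hodge classes. The transcendental part $T$ has dimension at
least $2$. Yu.\,G.~Zarhin \cite[Theorems 1.5.1 and 1.6.a)]{Za} showed that
$E:=\End_\Hg(T)$ is a number field, either totally real or CM.

\begin{term}
Following \cite{EJ20}, we call $E$ the \emph{endomorphism field} of
$\mathfrak X$. The surface has \emph{real or complex multiplication} (RM or CM)
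if $E\neq\Q$. It is \emph{acted upon} by a field $E'\neq\Q$ if $E'$ embeds
into $E$.
\end{term}

\begin{mres}
The purpose of this note is to prove \cite[Theorem 1.1]{EJ20} in a simpler way.
\end{mres}

\begin{theo}[Elsenhans--Jahnel]\label{main}
Let $l$ be a prime number, let $\underline X$ and $\underline B$ be irreducible
schemes of finite type over $\Z[\frac1l]$, and let
$\underline q\colon\underline X\to\underline B$ be a smooth proper morphism
whose fibres are $K3$ surfaces. Write $q\colon X\to B$ for its base change to
$\Q$. Assume that $B$ is normal and that $B(\Q)\neq\emptyset$. Let $\eta$ be the
generic point of $B$, and let $E$ be the endomorphism field of $X_\eta(\C)$,
formed with any embedding $k(\eta)\hookrightarrow\C$.
\begin{enumerate}
\item[a)] Let $K/\Q$ be a finite Galois extension and $c\subseteq\Gal(K/\Q)$ a
conjugacy class. Suppose that
\begin{equation}\label{count}
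\#\underline X_\tau(\F_p)\equiv1\pmod p
\end{equation}
whenever $p$ is a prime with $\Frob_p\in c$ and $\tau\in\underline B(\F_p)$.
Then $E\neq\Q$, i.e., $X_\eta$ has RM or CM.
\item[b)] For each $z\in B(\C)$, the field $E$ embeds into the endomorphism
field of $X_z(\C)$. Thus, if $X_\eta$ has RM or CM by $E$, all complex fibres
are acted upon by $E$.
\end{enumerate}
\end{theo}

\begin{rem}\label{primary}
The rational point serves only to ensure that $\Q$ is algebraically closed in
$k(\eta)$. Indeed, by normality, the algebraic closure of $\Q$ in $k(\eta)$
lies in the local ring at that point, and so embeds into the residue field
$\Q$. In particular, $B$ is geometrically irreducible and $B(\C)$ is path
connected.
\end{rem}

\begin{earl}
The proof in \cite{EJ20} starts from an explicit description of the neutral
component $G$ of the $l$-adic monodromy group. This combines Zarhin's
computation of the Hodge group \cite{Za} with the Mumford--Tate conjecture for
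$K3$ surfaces, due to S.\,G.~Tankeev \cite{Ta90,Ta95} and Y.~Andr\'e \cite{An};
see also B.~Moonen's treatment \cite{Mo}, which uses R.~Pink's results on Hodge
cocharacters. The centraliser of $G$ is then computed, separately for RM and
for CM, and b) is obtained in several stages, the last of which is an
approximation argument with the period map. Related later articles, such as
\cite{EJ23} and \cite{CL}, rest on the same description of $G$.

We keep two ideas from \cite{EJ20}. The first is that (\ref{count}) confines a
trace to a finite set. This device is familiar from the study of ordinary
primes by J.-P.~Serre, N.~Katz and A.~Ogus, cf.\ \cite{BZ}, and was applied to
the individual components of a monodromy group by W.~Sawin \cite{Sa}. The
second is that monodromy groups shrink under specialisation.
\end{earl}

\begin{simp}
There is no need to know $G$. One only needs that it has the same stable
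subspaces as the Hodge group. The Kuga--Satake construction and Faltings'
theorem show directly that the two groups have the same invariants in the
exterior algebra of $H$. For connected reductive groups of isometries, these
invariants determine the stable subspaces (Lemma~\ref{wedge}). Part a) then
follows from Burnside's theorem (Lemma~\ref{trace}), and b) from parallel
transport along a single path. We never distinguish between RM and CM, or
according to the Picard rank.

Exploiting the exterior powers inside the Clifford algebra is an idea taken
from P.~Deligne \cite{De} and Andr\'e \cite{An}, and the two lemmas are
elementary enough that they may well be known. The comparison of the two groups
(Theorem~\ref{comp}) is not a new statement either. It is a consequence of the
Mumford--Tate conjecture and essentially \cite[Theorem 4.1]{EJ20}. Our
contribution is the direct route to it and from it to Theorem~\ref{main}.
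\end{simp}

\begin{inpu}
Apart from Zarhin's result above, the Chebotarev density theorem
(Proposition~\ref{cheb}), and the foundations of Hodge theory and \'etale
cohomology, we use the facts below. All three also underlie \cite{EJ20}. The
first two are the ingredients of the Tate conjecture for divisors on $K3$
surfaces in characteristic $0$, which is quoted there.
\end{inpu}

\begin{facs}\label{facts}
Let $k\subset\C$ be finitely generated over $\Q$.
\begin{enumerate}
\item[a)] \textup{(Kuga--Satake, Deligne.)} Let $Y$ be a $K3$ surface over $k$,
let $V\subset H^2(Y(\C),\Q(1))$ be the orthogonal complement of an ample class
defined over $k$, and let $C^+(V)$ be its even Clifford algebra. There are an
abelian variety $A$ over a finite extension $k'\subset\C$ of $k$ and an
injective morphism of Hodge structures
\[
u\colon C^+(V)\longrightarrow\End(H^1(A(\C),\Q))
\]
such that $u\otimes\Q_l$ is $\Gal(\overline k/k')$-equivariant.
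\item[b)] \textup{(Faltings.)} For an abelian variety $A$ over $k$, the action
of $\Gal(\overline k/k)$ on $H^1_\et(A_{\overline k},\Q_l)$ is semisimple, and
its centraliser is spanned over $\Q_l$ by the endomorphisms of $A$.
\item[c)] \textup{(Weil conjectures, Deligne.)} For a $K3$ surface $Y$ over
$\F_p$, $p\neq l$, the trace $t$ of the geometric Frobenius on
$H^2_\et(Y_{\overline\F_p},\Q_l(1))$ satisfies $\#Y(\F_p)=1+pt+p^2$ and
$|t|\leq22$.
\end{enumerate}
\end{facs}

For a), see \cite[Proposition 6.5 and its proof]{De}; cf.\ also \cite{An} and
\cite[Chapter 4]{Hu}. For b), see \cite[Chapter VI]{FW}, and for c), see
\cite{De}.

\begin{conv}
We put $L:=\overline\Q_l$. A subscript $L$ denotes extension of scalars from
$\Q$ to $L$. For $k\subset\C$, the algebraic closure $\overline k$ is taken in
$\C$. We identify $l$-adic and singular cohomology by the comparison theorem
\cite[Expos\'e XI]{SGA4}.
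\end{conv}

\section{Algebraic monodromy groups and Hodge groups}

Let $Y$ be a $K3$ surface over a finitely generated field $k\subset\C$, and let
$H=P\oplus T$ and $E$ be associated with $Y(\C)$. The group
$\Gal(\overline k/k)$ acts on $H_L=H^2_\et(Y_{\overline k},L(1))$ by
isometries. It preserves $P_L$, and hence $T_L$.

\begin{defi}
We write $G$ for the neutral component of the Zariski closure of the image of
$\Gal(\overline k/k)$ in $\GL(H_L)$, and $M\subseteq\GL(H_L)$ for the Hodge
group of $H$, with scalars extended to $L$.
\end{defi}

Recall that $M$ is connected and reductive. In every tensor construction on
$H_L$, the $M$-invariants are the $L$-linear combinations of Hodge classes
\cite[Chapter I, \S3]{DMOS}. Both $G$ and $M$ are contained in $\SO(H_L)$.

\begin{ttt}[Families]\label{fam}
For a smooth proper family $f$ of $K3$ surfaces over a connected Noetherian
scheme $S$ on which $l$ is invertible, $R^2f_*\Q_l(1)$ is a lisse sheaf whose
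stalks are the cohomology groups of the geometric fibres
\cite[Expos\'e XVI]{SGA4}. Hence, the Galois group of any point of $S$ acts on
the cohomology of its fibre through $\pi_1^\et(S)$. If $S$ is normal, the
Galois group of the generic point maps onto $\pi_1^\et(S)$
\cite[Expos\'e V, Proposition 8.2]{SGA1}.
\end{ttt}

\begin{theo}[Comparison of $G$ and $M$]\label{comp}
\leavevmode
\begin{enumerate}
\item[a)] One has $(H_L)^G=P_L$ and $\End_G(H_L)=\End_\Hg(H)_L$.
\item[b)] If $E=\Q$, then $T_L$ is an irreducible $G$-module.
\end{enumerate}
\end{theo}

The proof depends on the following observation.

\begin{lem}\label{wedge}
Let $N$ be a finite-dimensional $L$-vector space with a non-degenerate
symmetric bilinear form. Let $G_1,G_2\subseteq\SO(N)$ be connected algebraic
groups that act semisimply on $N$ and have the same invariants in $\ext^jN$,
for all $j$. Then they have the same stable subspaces in $N$, and
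$\End_{G_1}(N)=\End_{G_2}(N)$.
\end{lem}

\begin{proof}
For the first claim, by symmetry and semisimplicity, it is enough to show that
an irreducible $G_1$-submodule $W\subseteq N$ is stable under $G_2$. The
submodule $W\cap W^\perp$ is either $0$ or $W$.

\smallskip\noindent\emph{First case: $W$ is non-degenerate.}
The connected group $G_1$ acts on $W$ by isometries, hence with determinant
$1$. So it fixes $\omega:=w_1\wedge\dots\wedge w_r$, for a basis
$w_1,\dots,w_r$ of $W$. Then $G_2$ fixes $\omega$, too, and preserves
$W=\{v\in N\mid v\wedge\omega=0\}$.

\smallskip\noindent\emph{Second case: $W$ is totally isotropic.}
Choose a $G_1$-equivariant projector $e$ of $N$ onto $W$. Its adjoint $e^*$ is
again a $G_1$-equivariant projector. The skew-adjoint endomorphisms of $N$ form
an $\SO(N)$-module isomorphic to $\ext^2N$, so $a:=e-e^*$ commutes with $G_2$.
It remains to check that $W=\ker(a-1)$.

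For $w\in W$ and $v\in N$, one has
$\langle e^*w,v\rangle=\langle w,ev\rangle=0$. Thus $e^*$ vanishes on $W$, and
$aw=w$. Conversely, suppose that $v=ev-e^*v$. Applying $e^*$ gives
$e^*v=-e^*v$. Hence $e^*v=0$ and $v=ev\in W$.

\smallskip
Finally, each $\End_{G_i}(N)$ is a product of matrix algebras over $L$, and is
therefore spanned by its idempotents. An idempotent commutes with $G_i$ exactly
when its kernel and image are $G_i$-stable. So the second claim follows from
the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
\emph{First step. The Clifford algebra.}
Choose an ample class $h$ over $k$, put $V:=h^\perp$, and take $A$, $k'$ and
$u$ as in Fact~\ref{facts}.a). Enlarge $k'$ so that all endomorphisms of $A_\C$
are defined over $k'$, and so that the image of $\Gal(\overline k/k')$ in
$\GL(H_L)$ lies in $G$. This image is then Zariski dense in $G$.

The Hodge classes in $\End(H^1(A(\C),\Q))$ are the rational multiples of the
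endomorphisms of $A_\C$. By Fact~\ref{facts}.b), they span the space of
$\Gal(\overline k/k')$-invariants in $\End(H^1(A(\C),\Q))_L$. Moreover, this
Galois module is semisimple, since in characteristic $0$ tensor products of
semisimple representations are semisimple. As $u$ is injective and defined over
$\Q$, both properties pass to $C^+(V)_L$. In other words,
\begin{equation}\label{cliff}
C^+(V)_L\text{ is a semisimple $G$-module and }
(C^+(V)_L)^G=(C^+(V)_L)^M.
\end{equation}

\noindent\emph{Second step. Exterior powers.}
Both groups fix $h$, so they lie in $\SO(V_L)$. As $\SO(V)$-modules,
\[
C^+(V)\cong\bigoplus_{j\text{ even}}\ext^jV,\qquad
\ext^jV\cong\ext^{21-j}V,\qquad
\ext^jH\cong\ext^jV\oplus\ext^{j-1}V .
\]
One of $j$ and $21-j$ is even. Hence every $\ext^jH$ is a direct summand of
$C^+(V)\oplus C^+(V)$. By (\ref{cliff}), $G$ acts semisimply on $H_L$, and $G$
and $M$ have the same invariants in every $\ext^jH_L$.

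\smallskip\noindent\emph{Third step. Conclusion.}
For $j=1$, this gives $(H_L)^G=P_L$. Lemma~\ref{wedge} gives
$\End_G(H_L)=\End_M(H_L)=\End_\Hg(H)_L$, which proves a). If $E=\Q$, then $T_L$
is a semisimple $M$-module with $\End_M(T_L)=L$, hence an irreducible one. By
Lemma~\ref{wedge}, it is irreducible under $G$ as well.
\end{proof}

\section{The criterion for RM or CM}

We need the Chebotarev density theorem in the form below, which is also the
form used in \cite{EJ20}.

\begin{prop}[J.-P.~Serre]\label{cheb}
Let $S\neq\emptyset$ be a connected scheme that is smooth and of finite type
over $\Z$. Let $p$ run through all primes and $\tau$ through $S(\F_p)$. Then
the union of the Frobenius conjugacy classes $\Frob_\tau$ is dense in
$\pi_1^\et(S)$.
\end{prop}

\begin{proof}
By \cite[Theorem 7]{Se}, each conjugacy class in a finite continuous quotient
of $\pi_1^\et(S)$ is the Frobenius class of a set of closed points of positive
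Dirichlet density. The points whose residue field is not a prime field have
density $0$. Indeed, put $n:=\dim S$. As $S$ is covered by finitely many open
sets that are \'etale over $\mathbf A^{n-1}_\Z$, one has
$\#S(\F_{p^r})\leq Cp^{r(n-1)}$, with $C$ independent of $p$ and $r$. So the
sum of $(\#k(\tau))^{-n}$ over these points is at most
$C\sum_p\sum_{r\geq2}p^{-r}<\infty$.
\end{proof}

\begin{lem}\label{trace}
Let $N$ be an $L$-vector space of finite dimension at least $2$, let
$\Gamma\subseteq\GL(N)$ be a subgroup acting irreducibly, and let $s\in\GL(N)$.
Then the function $g\mapsto\Tr(sg)$ is not constant on $\Gamma$.
\end{lem}

\begin{proof}
Otherwise, $\Tr(s(g'-1)g)=0$ for all $g,g'\in\Gamma$. By Burnside's theorem
\cite[Chapter XVII, \S3]{La}, the elements $g$ span $\End(N)$. Hence
$s(g'-1)=0$ for all $g'$. So $\Gamma$ is trivial, which contradicts
irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.a)]
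Put $k:=k(\eta)\subset\C$, and use the notation of Section~2 for $Y:=X_\eta$.
As $B$ is reduced and of characteristic $0$, the point $\eta$ has an open
neighbourhood $S\subseteq\underline B$ that is smooth over $\Z$. We may assume
that the discriminant of $K$ is invertible on $S$. The action of
$\Gal(\overline k/k)$ on the cohomology (cf.\ \ref{fam}) and its action on $K$
then factor through its quotient $\Pi:=\pi_1^\et(S,\overline\eta)$. We obtain
continuous homomorphisms
\[
\varrho\colon\Pi\to\GL(H\otimes\Q_l)\qquad\text{and}\qquad
\chi\colon\Pi\to\Gal(K/\Q).
\]
By Remark~\ref{primary}, $\chi$ is surjective. So $\Omega:=\chi^{-1}(c)$ is
open and non-empty.

\smallskip\noindent\emph{First step. The trace of $\varrho$ takes finitely many
values on $\Omega$.}
Let $\tau\in S(\F_p)$ be such that $\Frob_\tau$ lies in $\Omega$. Then
$\Frob_p\in c$. An isometry has the same trace as its inverse, so it does not
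matter whether the arithmetic or the geometric Frobenius is used. By
Fact~\ref{facts}.c) and (\ref{count}),
\[
\Tr\varrho(\Frob_\tau)=\frac{\#\underline X_\tau(\F_p)-1-p^2}{p}
\in\{-22,\dots,22\}.
\]
These Frobenius elements are dense in $\Omega$, by Proposition~\ref{cheb}. By
continuity, $\Tr\varrho(\Omega)\subseteq\{-22,\dots,22\}$.

\smallskip\noindent\emph{Second step. Conclusion.}
Choose $\sigma\in\Omega$ and put $s:=\varrho(\sigma)$. As
$\sigma\ker\chi\subseteq\Omega$, the polynomial function $g\mapsto\Tr(sg)$
takes finitely many values on $\varrho(\ker\chi)$, and hence on its Zariski
closure. This closure contains $G$, because $\ker\chi$ has finite index in
$\Pi$. Since $G$ is connected, $\Tr(sg)$ is constant for $g\in G$.

Now $s$ and $G$ respect the decomposition $H_L=P_L\oplus T_L$, and $G$ acts
trivially on $P_L$. Therefore, $\Tr(sg|_{T_L})$ is constant for $g\in G$, too.
By Lemma~\ref{trace}, the $G$-module $T_L$ is reducible.
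Theorem~\ref{comp}.b) shows that $E\neq\Q$.
\end{proof}

\begin{rem}
At the corresponding place, the arXiv version of \cite{EJ20} works in the group
of similitudes and varies the trace by means of scalar matrices. On
$H^2(1)$, however, the Galois group acts by isometries (cf.\
\cite[formula (1)]{EJ23}), so these scalars are not available.
Lemma~\ref{trace} does not need them.
\end{rem}

\section{Specialising the endomorphism field}

A point $z\in B(\C)$ consists of a point of $B$ together with an embedding of
its residue field $k_z$ into $\C$. The field $k_z$ is finitely generated over
$\Q$, whether or not the point is closed. Thus, Section~2 applies to every
complex fibre. We write $H_z$, $P_z$, $T_z$, $E_z$ and $G_z$ for the resulting
objects.

\begin{proof}[Proof of Theorem \ref{main}.b)]
Let $y\in B(\C)$ be the point given by the chosen embedding
$k(\eta)\hookrightarrow\C$, so that $E=E_y$. By Remark~\ref{primary}, there is
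a path from $y$ to $z$ in $B(\C)$. Parallel transport in the local system
$R^2q(\C)_*\Q(1)$ identifies $H_y$ and $H_z$ with one $\Q$-vector space $H$.

By the comparison theorem, the resulting identification of $l$-adic cohomology
groups is transport along the associated \'etale path. Hence,
$\pi_1^\et(B,y)$ and $\pi_1^\et(B,z)$ have the same image in $\GL(H_L)$.
According to \ref{fam}, this image equals that of $\Gal(\overline k_y/k_y)$ and
contains that of $\Gal(\overline k_z/k_z)$. Consequently, $G_z\subseteq G_y$.
Applying Theorem~\ref{comp}.a) at both points, and intersecting with $H$ and
$\End_\Q(H)$, respectively, we find that
\[
P_y\subseteq P_z\qquad\text{and}\qquad
\End_\Hg(H_y)\subseteq\End_\Hg(H_z).
\]

Extend each $e\in E$ by zero on $P_y$. The result is a Hodge endomorphism of
$H_y$, and hence of $H_z$. It therefore preserves the space $P_z$ of Hodge
classes and induces a Hodge endomorphism of $H_z/P_z\cong T_z$. This defines an
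additive and multiplicative map $E\to E_z$. It sends $1$ to $1$, because the
extension of $1\in E$ agrees with the identity of $H$ modulo
$P_y\subseteq P_z$. As $E$ is a field and $T_z\neq0$, the map is injective.
\end{proof}

The terminology of \cite{EJ20} presupposes that the endomorphism field of
$X_\eta$ is well defined. This requires no further argument.

\begin{coro}
In Theorem~\ref{main}, the field $E$ is, up to isomorphism, independent of the
embedding $k(\eta)\hookrightarrow\C$.
\end{coro}

\begin{proof}
Let $y,y'\in B(\C)$ lie above $\eta$. By Theorem~\ref{main}.b), each of the
number fields $E_y$ and $E_{y'}$ embeds into the other.
\end{proof}

\end{document}
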